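\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A Short Proof of the Tridiagonal Limit]{On a Short Proof of the
Tridiagonal Limit\\ for $\beta$-Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman, Jeong and Nissim tridiagonalized the stationary $n\times n$ GOE
process and showed that its first few entries, centered and scaled, converge
as $n\to\infty$ to independent Ornstein--Uhlenbeck processes with rates
$1,2,3,\dots$.

This note gives a short proof of their theorem. The $m$th entry is close to a
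polynomial of degree $m$ in the matrix. The fixed-time tridiagonal model
gives the variance and the gradient of this polynomial, and these force it to
be an approximate eigenfunction of the generator. The martingale central
limit theorem then gives convergence in path space. The same argument covers
$\beta=2,4$, which had been posed as a problem.
\end{abstract}

\maketitle

\section{Introduction}

Dyson \cite{Dys62} observed that when the entries of a real symmetric,
Hermitian or self-dual matrix perform independent Ornstein--Uhlenbeck
motions, its eigenvalues form a diffusion of mutually repelling particles.
This diffusion is $\beta$-Dyson Brownian motion, with $\beta=1,2,4$
respectively. The stationary matrix diffusion is called the G$\beta$E process.

At a single time, Householder's algorithm turns a G$\beta$E matrix into a real
tridiagonal matrix with independent entries \cite{Tro84,DE02}:
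\begin{equation}\label{eq:model}
\mathcal T=\begin{pmatrix}
a_1&b_1&&\\ b_1&a_2&\ddots&\\ &\ddots&\ddots&b_{n-1}\\ &&b_{n-1}&a_n
\end{pmatrix},
\qquad a_j\sim N(0,2),\quad b_j\sim\chi_{\beta(n-j)}.
\end{equation}
Running the algorithm at every time gives a tridiagonal process with the same
eigenvalues as the G$\beta$E process. Edelman, Jeong and Nissim
\cite[Theorem~3.1]{EJN24} found the limit of its upper left corner for
$\beta=1$. If the entries are listed in the order $a_1,b_1,a_2,b_2,\dots$,
then the $m$th one, suitably normalized, tends to an Ornstein--Uhlenbeck
process of rate $m$, and these limits are independent.

We prove this theorem, for $\beta=1,2,4$ at once, from one observation. Let
$P_m$ be the monic Chebyshev polynomial of the second kind on $[-2,2]$. The
corner of $\mathcal T/\sqrt{\beta n}$ is close to the tridiagonal matrix $J_0$
with $a_j=0$ and $b_j=1$. At $J_0$, the gradient of $X\mapsto e_1^*P_m(X)e_1$
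is
\begin{equation}\label{eq:antidiag}
\sum_{i+j=m+1}e_ie_j^*,
\end{equation}
the matrix with ones on the $m$th antidiagonal. This antidiagonal meets the
tridiagonal band exactly at the $m$th entry of our list, so the polynomial
approximates that entry. Different antidiagonals are orthogonal, which gives
the independence. The $m$th one has squared norm $m$, which gives the rate.

No products of reflectors have to be expanded. We also need no concentration
inequality, semicircle law, Wick expansion or separate tightness estimate.
Beyond It\^o's formula and standard facts on Gaussian variables, the one
result used without proof is the martingale central limit theorem.

\subsection{Organization of the Paper}
Section~\ref{sec:background} fixes notation and collects the background.
Section~\ref{sec:main} states the main result and reduces it to two steps.
Section~\ref{sec:past} discusses earlier work and is not needed for the
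proofs. The two steps are proved in Sections~\ref{sec:algebra}
and~\ref{sec:martingale}.

\section{Notation and Background}\label{sec:background}

Throughout, $\beta\in\{1,2,4\}$ and $k\ge1$ are fixed, and
\[
d=2k,\qquad N=\beta n,\qquad n\ge 3k+2 .
\]
Dependence on $n$ is usually suppressed. Weak convergence is written
$\Rightarrow$, and $C[0,\infty)$ carries the topology of locally uniform
convergence.

\subsection{The G$\beta$E Process and its Generator}
Let $\F$ be the real numbers, complex numbers or quaternions according as
$\beta=1,2,4$. Let $\Herm$ be the Euclidean space of self-adjoint $n\times n$
matrices over $\F$, with $\la X,H\ra=\operatorname{Re}\operatorname{Tr}(XH)$.
The G$\beta$E law has density proportional to $e^{-\|X\|^2/4}$ on $\Herm$.
Thus the diagonal entries are $N(0,2)$, and each off-diagonal entry has
$\beta$ standard normal components. The G$\beta$E process is the stationary
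solution of
\[
dM=-M\,dt+2\,dW,
\]
where $W$ is a standard Brownian motion in $\Herm$ and $M(0)$ is an
independent G$\beta$E matrix. For $\beta=1$ this is the GOE process of
\cite{EJN24}. Its generator is $L=2\Delta-\la X,\nabla\ra$. For a function $F$
on $\Herm$ we write $F(t)=F(M(t))$ and $\E F=\E F(M(0))$.

The next inequality is a case of \cite[Theorem~2.1]{ACP14}.

\begin{lm}\label{lm:spectral}
If $F$ is a real polynomial on $\Herm$ of degree at most $m$, then
\[
\E(LF+mF)^2\le m\bigl(m\,\E F^2-2\,\E\|\nabla F\|^2\bigr).
\]
\end{lm}

\begin{proof}
Products of Hermite polynomials in orthonormal coordinates of $X/\sqrt2$ are
orthogonal eigenfunctions of $-L$, with eigenvalue equal to their degree. On
polynomials of degree at most $m$, the operator $L+m$ is therefore symmetric
with spectrum in $[0,m]$, and so $(L+m)^2\le m(L+m)$. Finally,
$\E[F\,LF]=-2\,\E\|\nabla F\|^2$ by integration by parts.
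\end{proof}

We use the martingale central limit theorem in the following form.

\begin{thm}[{\cite[Chapter~7, Theorem~1.4]{EK86}}]\label{thm:mclt}
Let $Z^{(n)}$ be continuous $\R^d$-valued local martingales started at $0$,
and let $c_1,\dots,c_d>0$. Suppose that
$[Z^{(n)}_l,Z^{(n)}_m](t)\to c_m\delta_{lm}t$ in probability for all $l,m,t$.
Then $Z^{(n)}\Rightarrow(\sqrt{c_m}\,w_m)_{m\le d}$ in $C[0,\infty)$, where
the $w_m$ are independent standard Brownian motions.
\end{thm}

\subsection{Householder Tridiagonalization}
Write $X\in\Herm$ as $\left(\begin{smallmatrix}a_1&x^*\\
x&X'\end{smallmatrix}\right)$ and set $b_1=\|x\|$. Take a unitary $U$,
depending only on $x$, with $Ux=b_1e_1$. This is a Householder reflector or
the identity, followed by a phase correction if $\beta\ne1$. Conjugate $X$ by
$1\oplus U$, and repeat with $UX'U^*$. The outcome is a real tridiagonal matrix
$\mathcal T$, with diagonal entries $a_j$ and off-diagonal entries $b_j\ge0$,
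such that
\begin{equation}\label{eq:conj}
X=Q\mathcal TQ^*,\qquad Q\text{ unitary},\qquad Qe_1=e_1 .
\end{equation}
If $X$ is G$\beta$E, then $a_1\sim N(0,2)$ and $b_1\sim\chi_{\beta(n-1)}$ are
independent. By unitary invariance, $UX'U^*$ is a G$\beta$E matrix of size
$n-1$ independent of $(a_1,x)$. Induction gives the law \eqref{eq:model}.

The following lemma makes the entries random elements of $C[0,\infty)$.

\begin{lm}\label{lm:continuity}
Almost surely, $a_j(t)$ and $b_j(t)$ are continuous on $[0,\infty)$ for all
$j\le k$.
\end{lm}

\begin{proof}
Regard $\F^n$ as a real Euclidean space and put
$V(X)=\|e_1\wedge Xe_1\wedge\dots\wedge X^ke_1\|$. As the norm of a polynomial
map, $V$ is locally Lipschitz. Let $q_j=Qe_j$. By \eqref{eq:conj}, $X^je_1$
equals $b_1\cdots b_j\,q_{j+1}$ plus a real combination of $q_1,\dots,q_j$.
Hence $V=\prod_{j\le k}b_j^{\,k+1-j}$. Where $V>0$, the vectors
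$q_1,\dots,q_{k+1}$ are the Gram--Schmidt orthonormalization of
$e_1,\dots,X^ke_1$. On that set $a_j=q_j^*Xq_j$ and $b_j=q_{j+1}^*Xq_j$ are
therefore continuous in $X$ for $j\le k$.

It remains to show that $V(t)$ never vanishes. Since $\beta(n-j)>3(k+1-j)$
for $1\le j\le k$, \eqref{eq:model} gives $\E V^{-3}<\infty$. By stationarity,
$V(t)^{-3}$ is almost surely locally integrable in $t$. But $M$ is locally
$\frac13$-H\"older, so a zero at $t_0$ would force
$V(t)^{-3}\ge c|t-t_0|^{-1}$ near $t_0$, for some $c>0$.
\end{proof}

\subsection{Chebyshev Polynomials}
Let $P_0=1$, $P_1=x$ and $P_{m+1}=xP_m-P_{m-1}$. Let $J_0$ be the $n\times n$
tridiagonal matrix with $a_j=0$ and $b_j=1$. The recurrence gives
\begin{equation}\label{eq:free}
P_{i-1}(J_0)e_1=e_i,\qquad 1\le i\le n .
\end{equation}
It also gives $\sum_{m\ge0}s^mP_m(X)=(1-sX+s^2)^{-1}=:G$ for small real $s$.
The derivative of $G$ with respect to $X$ in the direction $H$ is $sGHG$.
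Comparing coefficients of $s^m$,
\begin{equation}\label{eq:derivative}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}P_m(X+\epsilon H)
=\sum_{i+j=m+1}P_{i-1}(X)\,H\,P_{j-1}(X).
\end{equation}
In such sums the indices are always at least $1$.

\subsection{Approximate Tridiagonal Entries}

\begin{defn}
The normalized entries $\xi_1,\dots,\xi_{2n-1}$ and the approximate entries
$Y_1,\dots,Y_d$ are the real functions on $\Herm$ given by
\[
\xi_{2j-1}=a_j,\qquad \xi_{2j}=\frac{b_j^2-N}{\sqrt N},\qquad
Y_m(X)=\sqrt N\,e_1^*P_m\bigl(X/\sqrt N\bigr)e_1 .
\]
We set $z_m=\xi_m/\sqrt N$, and write $\xi$, $z$, $Y$ for the vectors of the
first $d$ coordinates.
\end{defn}

For example, $Y_1=\xi_1$ and $Y_2=\xi_2+\xi_1^2/\sqrt N$. By \eqref{eq:model},
the $\xi_m(0)$ are independent, and $b_j(0)^2$ is a sum of $N-\beta j$
independent squared standard normals. Hence, for each fixed $m$,
\begin{equation}\label{eq:static}
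\xi_m(0)\to N(0,2)\quad\text{in law and in all moments.}
\end{equation}

\section{Main Result}\label{sec:main}

\subsection{Statement of Main Result}

\begin{thm}[Limit of the Tridiagonal Entries]\label{thm:main}
Fix $\beta\in\{1,2,4\}$ and $k\ge1$, and let $a_j(t),b_j(t)$ be the entries of
the tridiagonalized $n\times n$ G$\beta$E process. As $n\to\infty$,
\[
\Bigl(a_1,\dots,a_k,\frac{b_1^2-\beta n}{\sqrt{\beta n}},\dots,
\frac{b_k^2-\beta n}{\sqrt{\beta n}}\Bigr)
\Rightarrow(A_1,\dots,A_k,B_1,\dots,B_k)
\]
in $C([0,\infty),\R^{2k})$. The limits are independent centered stationary
Ornstein--Uhlenbeck processes with
\[
\operatorname{Cov}(A_j(t),A_j(s))=2e^{-(2j-1)|t-s|},\qquad
\operatorname{Cov}(B_j(t),B_j(s))=2e^{-2j|t-s|}.
\]
\end{thm}

The case $\beta=1$ is \cite[Theorem~3.1]{EJN24}. The cases $\beta=2,4$ answer
Problem~1 of that paper, whose off-diagonal normalization differs from ours by
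the constant factor $\sqrt\beta$.

\subsection{Outline for the Proof of Theorem \ref{thm:main}}
Put $\xi^\infty=(A_1,B_1,\dots,A_k,B_k)$. Its coordinates are the independent
stationary solutions of
\begin{equation}\label{eq:limit}
d\xi^\infty_m=-m\,\xi^\infty_m\,dt+2\sqrt m\,dw_m,\qquad
\xi^\infty_m(0)\sim N(0,2),
\end{equation}
and we must show that $\xi\Rightarrow\xi^\infty$. There are two steps. The
first is deterministic, and expresses $Y$ and its gradients through the
tridiagonal entries.

\begin{thm}[Approximation of the Entries]\label{thm:algebra}
There are polynomial maps $\Phi:\R^d\to\R^d$ and $\Gamma_{lm}:\R^{2d}\to\R$,
for $l,m\le d$, not depending on $n$, such that everywhere on $\Herm$
\[
Y=\sqrt N\,\Phi(z),\qquad
\la\nabla Y_l,\nabla Y_m\ra=\Gamma_{lm}(z_1,\dots,z_{2d}).
\]
They satisfy $\Phi(z)=z+O(|z|^2)$ as $z\to0$, and
$\Gamma_{lm}(0)=m\delta_{lm}$.
\end{thm}

The second step feeds these identities into Lemma~\ref{lm:spectral} and
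It\^o's formula.

\begin{thm}[Limit of the Approximate Entries]\label{thm:martingale}
As $n\to\infty$, $Y\Rightarrow\xi^\infty$ in $C([0,\infty),\R^d)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorems
\ref{thm:algebra} and \ref{thm:martingale}]
Choose $C,r>0$ such that $Cr\le\frac12$ and $|\Phi(z)-z|\le C|z|^2$ for
$|z|\le r$. On this ball $|z|\le2|\Phi(z)|$.

Fix $T>0$ and let $S_n=\sup_{t\le T}|Y(t)|$. The sequence $S_n$ is tight by
Theorem~\ref{thm:martingale}. Together with \eqref{eq:static}, this shows that
the event
\[
\bigl\{|z(0)|<r,\ \ S_n<r\sqrt N/2\bigr\}
\]
has probability tending to $1$. On this event $|\Phi(z(t))|<r/2$ for all
$t\le T$, so $|z(t)|\neq r$. The path $z$ is continuous by
Lemma~\ref{lm:continuity}, so it stays inside the ball up to time $T$.
Consequently, on the same event,
\[
\sup_{t\le T}|Y(t)-\xi(t)|\le C\sqrt N\sup_{t\le T}|z(t)|^2
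\le\frac{4CS_n^2}{\sqrt N}.
\]
Thus $Y-\xi\to0$ in probability in $C[0,\infty)$, and
$\xi\Rightarrow\xi^\infty$ by Slutsky's lemma.
\end{proof}

\section{Past Work and Open Problems}\label{sec:past}

\subsection{Past Work}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one
for $\beta=1$ in \cite{EJN24}. It follows error terms through products of
Householder reflectors, using concentration and chaining, to approximate the
entries by Chebyshev quadratic forms in a minor of $M$. It then computes all
joint moments of these forms by counting pairings, and treats tightness
separately. The two-step plan and the choice of the $P_m$ come from that
paper. We apply $P_m$ to the whole matrix, so that the result is an exact
polynomial in the tridiagonal entries. Holcomb and Paquette \cite{HP17}
differentiate the tridiagonalization map itself, and obtain limits for other
tridiagonal dynamics, in which the spectral weights are frozen.

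Several other ingredients have precedents. Dette and Nagel \cite{DN12} proved
a fixed-time central limit theorem for the moments of the spectral measure at
$e_1$. Duy \cite{Duy16} derived it by linearizing these moments as polynomials
in the tridiagonal entries, which is the device behind $\Phi$. Stochastic
calculus was applied to fluctuations of traces by Cabanal-Duvillard
\cite{CD01}, and traces of Chebyshev polynomials of the first kind are known
to become independent Ornstein--Uhlenbeck processes with rates equal to their
degrees \cite{Bor10}. Closest in method are Grzybowski and Meckes \cite{GM25}.
They show that those traces are approximate eigenfunctions of $L$, by
computing both gradients and Laplacians, and deduce a fixed-time limit by
Stein's method. Lemma~\ref{lm:spectral} was used by Azmoodeh, Campese and Poly
\cite{ACP14} to simplify the fourth moment theorem. The point of the present
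note is that, for $F=Y_m$, both terms on its right side can be read off from
\eqref{eq:model}, so the drift never has to be computed.

\subsection{Open Problems}
We have not tracked the dependence of $\Phi$ and $\Gamma_{lm}$ on $k$. The
questions in \cite{EJN24} about indices growing with $n$, and about a
dynamical stochastic Airy operator, are therefore not addressed here. Nor do
we recover the almost sure error bound of \cite[Theorem~3.2]{EJN24}, an
intermediate result that Theorem~\ref{thm:main} does not require.

\section{Proof of Theorem \ref{thm:algebra}}\label{sec:algebra}

Let $J=\mathcal T/\sqrt N$, so that
\begin{equation}\label{eq:J}
J_{jj}=z_{2j-1},\qquad J_{j,j+1}=J_{j+1,j}=\sqrt{1+z_{2j}} .
\end{equation}

\begin{lm}\label{lm:walks}
Let $p$ be a real polynomial of degree $m\le2d$. Then
$e_1^*p(X/\sqrt N)e_1=e_1^*p(J)e_1$, and this is a real polynomial in
$z_1,\dots,z_m$ whose coefficients do not depend on $n$.
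\end{lm}

\begin{proof}
The equality follows from \eqref{eq:conj}. For the rest we may take $p=x^m$.
The entry $(J^m)_{11}$ is a sum over walks of length $m$ from $1$ to $1$ with
steps $0,\pm1$. A pause at $j$ has weight $z_{2j-1}$, and can occur only if
$2j-1\le m$. The edge $\{j,j+1\}$ can be used only if $2j\le m$. It is crossed
an even number of times, so it contributes an integer power of $1+z_{2j}$.
Such walks never pass $d+1\le n$, so the sum does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Lemma~\ref{lm:walks} with $p=P_m$ defines the polynomial
$\Phi_m(z)=e_1^*P_m(J)e_1$, and $Y_m=\sqrt N\,\Phi_m(z)$. To expand it at $0$,
take $z$ small, set $z_i=0$ for $i>d$, and write $J=J_0+H$. By \eqref{eq:J},
$H$ is tridiagonal with $H_{jj}=z_{2j-1}$ and
$H_{j,j+1}=\frac12z_{2j}+O(|z|^2)$. By \eqref{eq:free} and
\eqref{eq:derivative},
\[
\Phi_m(z)=e_1^*e_{m+1}+\sum_{i+j=m+1}H_{ij}+O(|z|^2)=z_m+O(|z|^2).
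\]
Indeed, the sum reduces to $H_{ll}$ if $m=2l-1$, and to $2H_{l,l+1}$ if
$m=2l$.

Next let $u_i=P_{i-1}(X/\sqrt N)e_1$ for $i\le d$. By \eqref{eq:derivative},
the derivative of $Y_m$ in a direction $H\in\Herm$ is
$\sum_{i+j=m+1}u_i^*Hu_j$. Therefore
\[
\nabla Y_m=\sum_{i+j=m+1}u_iu_j^* .
\]
(At $X/\sqrt N=J_0$ this is \eqref{eq:antidiag}.) By Lemma~\ref{lm:walks} with
$p=P_{i-1}P_{i'-1}$, each $g_{ii'}=u_i^*u_{i'}$ is a real polynomial in
$z_1,\dots,z_{2d}$ that does not depend on $n$. By \eqref{eq:free}, its value
at the origin is $\delta_{ii'}$. Hence
\[
\la\nabla Y_l,\nabla Y_m\ra
=\sum_{i+j=l+1}\ \sum_{i'+j'=m+1}g_{ii'}\,g_{jj'}=:\Gamma_{lm}
\]
is a polynomial of the required kind, and $\Gamma_{lm}(0)=m\delta_{lm}$.
\end{proof}

\section{Proof of Theorem \ref{thm:martingale}}\label{sec:martingale}

\subsection{Estimates at a Fixed Time}
By Theorem~\ref{thm:algebra}, the differences $Y_m-\xi_m$ and
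$\la\nabla Y_l,\nabla Y_m\ra-m\delta_{lm}$ are polynomials of bounded degree
in $\xi_1,\dots,\xi_{2d}$, with coefficients $O(N^{-1/2})$. So by
\eqref{eq:static},
\begin{equation}\label{eq:L2}
Y_m-\xi_m\to0,\qquad \la\nabla Y_l,\nabla Y_m\ra\to m\delta_{lm}
\qquad\text{in }L^2 .
\end{equation}
In particular $Y(0)\Rightarrow N(0,2I_d)$, $\E Y_m^2\to2$ and
$\E\|\nabla Y_m\|^2\to m$. Set $R_m=LY_m+mY_m$. Since $Y_m$ is a polynomial of
degree $m$ on $\Herm$, Lemma~\ref{lm:spectral} gives
\begin{equation}\label{eq:drift}
\E R_m^2\le m\bigl(m\,\E Y_m^2-2\,\E\|\nabla Y_m\|^2\bigr)
\longrightarrow m(2m-2m)=0 .
\end{equation}

\subsection{Convergence of the Paths}
It\^o's formula reads
\begin{equation}\label{eq:ito}
Y_m(t)=Y_m(0)-m\int_0^tY_m(s)\,ds+Z_m(t)+D_m(t),
\end{equation}
where
\[
Z_m(t)=2\int_0^t\la\nabla Y_m(s),dW(s)\ra,\qquad D_m(t)=\int_0^tR_m(s)\,ds .
\]
By stationarity, \eqref{eq:drift} and \eqref{eq:L2},
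\begin{gather*}
\E\sup_{t\le T}|D_m(t)|\le T\,\E|R_m|\to0,\\
\E\bigl|[Z_l,Z_m](t)-4m\delta_{lm}t\bigr|
\le4t\,\E\bigl|\la\nabla Y_l,\nabla Y_m\ra-m\delta_{lm}\bigr|\to0 .
\end{gather*}
Theorem~\ref{thm:mclt} now yields
$Z\Rightarrow Z^\infty:=(2\sqrt m\,w_m)_{m\le d}$.

To see that $Z$ and $Y(0)$ are independent in the limit, take a continuous
$f:\R^d\to[1,2]$ and reweight the probability measure by
$f(Y(0))/\E f(Y(0))$. This density is at most $2$ and depends only on $M(0)$.
So $Z$ is still a local martingale, its brackets have the same limits in
probability, and Theorem~\ref{thm:mclt} applies again. Thus, for every bounded
continuous $h$ on path space,
\[
\E\bigl[f(Y(0))\,h(Z)\bigr]-\E f(Y(0))\,\E h(Z^\infty)\to0 .
\]
By linearity this holds for all bounded continuous $f$. It follows that
$(Y(0),Z+D)$ converges weakly to an independent pair consisting of an
$N(0,2I_d)$ vector and $Z^\infty$.

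Finally, the linear equation \eqref{eq:ito} has the unique solution
\[
Y_m(t)=e^{-mt}Y_m(0)+(Z_m+D_m)(t)-m\int_0^te^{-m(t-s)}(Z_m+D_m)(s)\,ds .
\]
This exhibits $Y$ as the image of $(Y(0),Z+D)$ under a continuous map into
$C([0,\infty),\R^d)$ that does not depend on $n$. The same map sends the
limiting pair to the solution of \eqref{eq:limit}. By the continuous mapping
theorem, $Y\Rightarrow\xi^\infty$. \qed

\end{document}
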